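\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\Aut}{Aut}

\title{Classifying singularities without extending scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schoutens proved that the classification of Noetherian local rings up to analytic extensions of scalars is smooth. He deduced the same for the classification up to isomorphism of complete local rings over an algebraically closed residue field of size the continuum. We prove this for every algebraically closed residue field, and we characterize the countable residue fields for which it holds. We also characterize, among the fields of either kind, those over which a complete local ring is determined by its jets. They include all finitely generated fields.
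\end{abstract}

\maketitle

\section{Introduction}

A classification is informative when its invariants are simpler than the objects classified. Descriptive set theory makes this precise: an equivalence relation on a standard Borel space is \emph{smooth} if its classes are the fibers of a real-valued Borel function. For a Noetherian local ring $(R,\m)$, the natural invariants are the \emph{jets} $J^nR:=R/\m^n$. The main theorem of Schoutens \cite{Sch} is that they give a smooth classification, provided two rings are identified when they become isomorphic after completion and an extension of the residue field. This paper determines when the residue field need not be extended.

An \emph{analytic germ}, or just \emph{germ}, over a field $\kappa$ is a complete Noetherian local ring, of equal or mixed characteristic, with residue field $\kappa$. Isomorphisms are isomorphisms of abstract rings. We say that \emph{jets classify over $\kappa$} if two germs over $\kappa$ are isomorphic whenever their $n$-th jets are isomorphic for every $n$. Macintyre asked whether this is always so. Van den Dries \cite{vdD} proved it for $\kappa$ algebraic over its prime field, and recorded counterexamples of Gabber for other fields. Cutkosky and Srinivasan \cite{CS} announced a positive answer for isolated singularities. In \cite{Sch}, smoothness of the isomorphism problem is obtained when $\kappa$ is algebraically closed of size the continuum, or more generally of size $2^\gamma$ with $\gamma$ infinite. Our first result removes the restriction on the size.

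\begin{theorem}\label{T:acf}
Over every algebraically closed field $\kappa$, the classification of analytic germs up to isomorphism is smooth. The jets and one cardinal number form a complete set of invariants. Jets alone classify, except precisely when $\kappa$ has positive characteristic and transcendence degree $\aleph_0$.
\end{theorem}

For countable $\kappa$, smoothness refers to the Polish space of presentations (\S\ref{s:germs}). For uncountable $\kappa$ it means, as in \cite{Sch}, that the isomorphism classes form a Polish space for the \emph{jet metric} $\inf\{2^{-n}:J^nR\cong J^nS\}$.

Our main result treats all countable fields. Call $\kappa$ \emph{F-finite} if it has characteristic zero, or has characteristic $p>0$ and $[\kappa:\kappa^p]<\infty$. Give $\kappa$ the discrete topology and $\kappa^\N$ the product topology. In positive characteristic put $\Sigma(\kappa):=\kappa^\N$. In characteristic zero, let $\Sigma(\kappa)$ be the set of sequences that generate a subfield of finite transcendence degree.

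\begin{theorem}\label{T:main}
Let $\kappa$ be a countable field.
\begin{enumerate}
\item The classification of analytic germs over $\kappa$ up to isomorphism is smooth if and only if $\kappa$ is F-finite and the orbit relation of $\Aut(\kappa)$ on $\Sigma(\kappa)$ is smooth.
\item Jets classify over $\kappa$ if and only if $\kappa$ is F-finite and every orbit of $\Aut(\kappa)$ on $\Sigma(\kappa)$ is closed in $\kappa^\N$.
\end{enumerate}
\end{theorem}

Both criteria involve only the field. For uncountable fields that are not algebraically closed we have no characterization, only a sufficient condition (Proposition~\ref{P:chain}). It gives:

\begin{corollary}\label{C:fg}
Jets classify over every finitely generated field, every real closed field, and every purely transcendental extension of $\Q$.
\end{corollary}

For the proofs, we attach to a germ over an F-finite field a sequence in $\Sigma(\kappa)$, its \emph{moduli}. The central step, Theorem~\ref{T:forms}, says that the moduli and a single jet determine the germ. Conversely, every sequence in $\Sigma(\kappa)$ can be coded in a germ. The two characteristics behave differently because of a fact that may be of independent interest: \emph{every germ in residue characteristic zero is defined over a field of finite transcendence degree}, once its coefficient field is suitably chosen (Theorem~\ref{T:trdeg}).

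\section{Germs and approximation}\label{s:germs}

Throughout, $\kappa$ has characteristic $p\ge0$ and algebraic closure $k$, and $G:=\Aut(\kappa)$. The letter $\m$ denotes the maximal ideal of the local ring at hand.

\subsection*{Strict isomorphisms}
A germ over $\kappa$ comes with an identification of its residue field with $\kappa$. A local homomorphism to a germ over an extension of $\kappa$ is \emph{strict} if it induces the inclusion of residue fields. We write $R\simeq S$ for strict isomorphism. For $\sigma\in G$, let $\sigma R$ be $R$ with its identification composed with $\sigma$. Thus $R\cong S$ if and only if $\sigma R\simeq S$ for some $\sigma$.

We use two facts freely. A strict homomorphism of germs over $\kappa$ is onto if the image of $\m$ generates $\m$. A surjection of germs with the same Hilbert function is bijective.

\subsection*{Presentations}
Let $V=V(\kappa)$ be $\kappa$ if $p=0$, and the Cohen ring of $\kappa$ if $p>0$. Let $(t_i)$ be a transcendence basis of $\kappa$ over $\Q$ in the first case, and a lift to $V$ of a $p$-basis in the second. We need Cohen's theory in the following form (see \cite[\S\S28--29]{Mat}).

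\smallskip\noindent\textbf{(C)} \emph{If $B$ is a germ over an extension of $\kappa$, then every choice of lifts to $B$ of the residues of the $t_i$ is realized by a unique strict homomorphism $V\to B$.}\smallskip

Every germ has the form $P/(f)$, with $P=V[[x]]$, $x=(x_1,\dots,x_d)$, and $f$ an $m$-tuple in $\m$. For countable $\kappa$, these tuples, for all $d$ and $m$, form a Polish space in the adic topology. On it, the strict class of $J^nR$ is a locally constant function with countably many values. So if jets classify over a countable field, then the classification is smooth.

\begin{lemma}\label{L:lift}
If $P/I'\simeq P/I$, then $\alpha(I')=I$ for a strict automorphism $\alpha$ of $P$.
\end{lemma}
\begin{proof}
Take a strict surjection $P\to P/I$ with kernel $I'$. By (C), we can lift it to $\alpha\colon P\to P$ by lifting the images of the $t_i$ and $x_j$. The images of the $x_j$ span $\m/(\m^2+pP+I)$, so their lifts can be chosen to form a basis of $\m/(\m^2+pP)$. Then $\alpha$ is onto, hence bijective.
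\end{proof}

\subsection*{Taylor series}
Let $\kappa$ be F-finite. If $p>0$, let $t=(t_1,\dots,t_r)$ be the whole basis, and call every tuple $f$ in $P$ \emph{finitary}. If $p=0$, call $f$ finitary if its coefficients are algebraic over $\Q(t)$ for a finite part $t=(t_1,\dots,t_r)$ of the basis.

Let $h\mapsto\tilde h$ be the strict homomorphism $P\to V[[x,u]]$ that sends $t$ to $t+u$ and fixes $x$ and the rest of the basis. It extends to an automorphism of $V[[x,u]]$ fixing $u$, and so is faithfully flat. Let $B$ be a germ that is a strict $V$-algebra. By (C), and Hensel's lemma if $p=0$, every strict $\psi\colon P\to B$ satisfies
\begin{equation}\label{eq:taylor}
\psi(f)=\tilde f(\psi x,\ \psi t-t)
\end{equation}
for finitary $f$. Moreover, $(\psi x,\psi t-t)$ can be any tuple in the maximal ideal of $B$.

\subsection*{Approximation theorems}
We use three known results.

\smallskip\noindent\textbf{(A1)} (Pfister--Popescu \cite{PP}; see also \cite{DL,Rond}.) \emph{Let $B$ be a complete Noetherian local ring, $F$ a finite tuple in $B[[Y]]$, and $n\in\N$. There is $N$ such that every tuple $y$ in $\m$ with $F(y)\equiv0\bmod\m^N$ is congruent modulo $\m^n$ to a zero of $F$.}

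\smallskip\noindent\textbf{(A2)} (Popescu \cite{Pop}.) \emph{Let $B$ be a Henselian Noetherian local ring with geometrically regular formal fibers. The solutions in $B$ of a finite system of polynomial equations over $B$ are dense among its solutions in $\widehat B$.}

\smallskip\noindent\textbf{(A3)} (Conrad--de Jong \cite[Theorem 3.2]{CdJ}.) \emph{Let $B^a\xrightarrow{M}B^d\xrightarrow{q}B$ be exact, with $B$ Noetherian local. If a complex $(M',q')$ is congruent to $(M,q)$ modulo a high enough power of $\m$, then $B/(q')$ and $B/(q)$ have the same Hilbert function.}

\section{Fields of definition}

\begin{theorem}\label{T:trdeg}
If $p=0$, then every germ over $\kappa$ is strictly isomorphic to a ring $\kappa[[x]]/(f)$, where the coefficients of $f$ lie in a subfield $\kappa_0$ of finite transcendence degree.
\end{theorem}
\begin{proof}
Start from any presentation $f\in P^m$. Let $\mathcal D$ be the $P$-module of derivations of $P$ that kill all $x_j$, and put $M(f):=\{Df:D\in\mathcal D\}\subseteq P^m$. By Artin--Rees, there is $e$ such that
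\[
M(f)\cap\m^nP^m\subseteq\m^{n-e}M(f)\qquad(n\ge e).
\]
Let $L=\bigoplus L_n\subseteq\kappa[x]^m$ be the graded module of initial forms of $M(f)$. Take the field generated by the coefficients of finitely many homogeneous generators of $L$ and of the terms of $f$ of degree at most $e$. Let $\kappa_0$ be its algebraic closure in $\kappa$.

If $D\in\m^j\mathcal D$ with $j\ge1$, then $D\m^i\subseteq\m^{i+j}$ for all $i$. So $\alpha=\exp(-D)$ is a strict automorphism that fixes $x$ and acts trivially on the associated graded ring. It normalizes $\mathcal D$, whence $M(\alpha f)=\alpha M(f)$. Replacing $f$ by $\alpha f$ therefore affects neither $e$ nor $L$.

Suppose that $n>e$ and that the terms of $f$ of degree less than $n$ are defined over $\kappa_0$. Write the part of degree $n$ as $f_n=w+w'$, with $w\in L_n$ and $w'$ in a complement of $L_n$ defined over $\kappa_0$. Let $\partial$ be a $\kappa_0$-derivation of $\kappa$, acting on coefficients. Then $\partial f\in M(f)$ has order at least $n$, so $\partial f_n\in L_n$. As $\partial$ preserves $L_n$ and the complement, $\partial w'=0$. This holds for all $\partial$, so $w'$ is defined over $\kappa_0$.

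Choose $D\in\m^{n-e}\mathcal D$ with $Df\equiv w\bmod\m^{n+1}$. Then $\exp(-D)f\equiv f-w\bmod\m^{n+1}$, which is defined over $\kappa_0$ through degree $n$. Continue inductively. The automorphism used at stage $n$ is the identity modulo $\m^{n-e}$. Hence the composites converge to a strict automorphism, and it carries $f$ into $\kappa_0[[x]]^m$.
\end{proof}

So every germ over an F-finite field has a finitary presentation, and the use of strong approximation in \cite{vdD} carries over to strict isomorphisms.

\begin{proposition}\label{P:strict}
Let $\kappa$ be F-finite. If $J^nS\simeq J^nR$ for all $n$, then $S\simeq R$.
\end{proposition}
\begin{proof}
Write $S=P/(g)$ with $g$ finitary. By \eqref{eq:taylor}, a strict isomorphism $J^nS\to J^nR$ gives a zero $(y,v)$ of $\tilde g$ in $R$ modulo $\m^n$, with $(p,y)=\m$. For large $n$, (A1) gives an exact zero congruent to it modulo $\m^2$. This defines a strict surjection $S\to R$, and the Hilbert functions agree.
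\end{proof}

\begin{lemma}\label{L:near}
Let $\kappa$ be F-finite, let $I=(f)\subseteq P$ with $f$ finitary, and let $n\ge2$. There is $N\geq n$ with the following property. If $I'+\m^N=I+\m^N$ and $P/I'\simeq P/I$, then $\alpha(I')=I$ for a strict automorphism $\alpha$ with $\alpha x\equiv x\bmod\m^n$.
\end{lemma}
\begin{proof}
Take $\alpha_0$ with $\alpha_0(I')=I$ by Lemma~\ref{L:lift}. Then $\alpha_0(I)\subseteq I+\m^N$. Apply (A1) to $\tilde f$ over $P/I$. For large $N$ we obtain a strict endomorphism $\alpha_1$ of $P$ with $\alpha_1(I)\subseteq I$ and $\alpha_1x\equiv\alpha_0x\bmod\m^n$. It is an automorphism, so $\alpha_1(I)=I$ since $P$ is Noetherian. Put $\alpha:=\alpha_1^{-1}\alpha_0$.
\end{proof}

\section{Moduli}

In this section $\kappa$ is F-finite. The \emph{geometric germ} $R^*$ of $R$ is the germ over $k$ with a strict homomorphism $R\to R^*$ that is universal among strict homomorphisms from $R$ to germs over $k$. It exists, since for $R=P/(f)$ we have, by (C) and \eqref{eq:taylor},
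\[
R^*=k[[x]]/(f)\quad\text{if }p=0,\qquad R^*=W(k)[[x,u]]/(\tilde f)\quad\text{if }p>0.
\]
Here $W(k)$ is the ring of Witt vectors, and $V$ is embedded in it by sending the $t_i$ to Teichm\"uller representatives.

The universal property shows that $J^n(R^*)$ depends only on the strict class of $J^nR$. It also gives $(\sigma R)^*\simeq\tau(R^*)$ whenever $\tau\in\Aut(k)$ extends $\sigma$. If $\kappa=k$, then $R^*=R$. If $p>0$, then $R^*$ is a flat unramified extension of $V[[x,u]]/(\tilde f)\cong R[[u]]$. In all cases, therefore, $R^*$ determines the Hilbert function of $R$.

\begin{proposition}\label{P:moduli}
One can attach to each germ $R$ over $\kappa$ a sequence $\cc(R)\in\Sigma(\kappa)$, its \emph{moduli}, so that:
\begin{enumerate}
\item $\cc(\sigma R)=\sigma\cc(R)$ for $\sigma\in G$;
\item for each $l$ there is $n$ such that the first $l$ terms of $\cc(R)$ depend only on the strict class of $J^nR$;
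\item $\cc(R)=\cc(S)$ if and only if $R^*\simeq S^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each triple $(d,m,n)$, put $B:=V(k)[[x_1,\dots,x_d]]/\m^n$. Let $O\subseteq B^m$ be the set of tuples $g$ with $B/(g)\simeq J^n(R^*)$. Coefficients, or their Witt components, identify $B^m$ with an affine space over $k$, compatibly with $\Aut(k)$.

Suppose $O$ contains the class of a polynomial tuple $g$. By Lemma~\ref{L:lift} and \eqref{eq:taylor} over $k$, it then consists of the tuples generating the same ideal as some $\tilde g(y,v)$, where $y,v$ are tuples in $\m$ and $(p,y)=\m$. This condition is first-order in $k$, so $O$ is constructible.

We code $O$ in the usual way. Put $O_0:=O$ and $O_{i+1}:=\overline{O_i}\setminus O_i$. The finitely many nonempty closures $\overline{O_i}$ determine $O$. Each is determined by the reduced Gr\"obner basis of its ideal, for a fixed monomial order. The coefficients of these bases are fixed by every automorphism of $k$ preserving $O$. In particular they are fixed by $\Aut(k/\kappa)$, so they lie in the perfect closure of $\kappa$. If $p=0$, they even lie in the field $\kappa_0$ of Theorem~\ref{T:trdeg}. If $p>0$, replace each by its least $p^j$-th power that lies in $\kappa$.

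List these elements, recording the exponents $j$ and the shapes of the bases by strings of zeros and ones, so as to get a self-delimiting word. Let $\cc(R)$ be the concatenation of the words over all $(d,m,n)$, in a fixed order. Then (1), (2) and the `if' part of (3) are clear. If $\cc(R)=\cc(S)$, then $J^n(R^*)\simeq J^n(S^*)$ for all $n$, and Proposition~\ref{P:strict} applies over $k$.
\end{proof}

\section{Forms}

Germs with the same moduli need not be strictly isomorphic, but the difference is visible in a single jet.

\begin{theorem}\label{T:forms}
Let $\kappa$ be infinite and F-finite, and let $R$ be a germ over $\kappa$. There is $N$ such that every germ $S$ with $\cc(S)=\cc(R)$ and $J^NS\simeq J^NR$ satisfies $S\simeq R$.
\end{theorem}

Write $R=P/I$ with $I=(f)$ and $f$ finitary. If $J^NS\simeq J^NR$ with $N\ge2$, then the strict surjection $P\to J^NS$ lifts to $S$. So we may write
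\[
S=P/I',\qquad I'+\m^N=I+\m^N,
\]
and the remaining hypothesis is $S^*\simeq R^*$.

\subsection*{Characteristic zero}
This case rests on the vanishing of Galois cohomology for unipotent groups. For $\kappa$-linear equivalences, descent results of this kind are proved by Kerner \cite{Ker}.

Take $N$ from Lemma~\ref{L:near}, applied over $k$ with $n=2$. We obtain a strict automorphism $\alpha$ of $k[[x]]$ that is trivial on the associated graded ring and carries $I'k[[x]]$ to $Ik[[x]]$. Fix $n\geq2$. Modulo $\m^n$, the ideal $I'$ is generated by polynomials, and by \eqref{eq:taylor} their images under $\alpha$ depend on finitely many elements of $k$. So there are a finite Galois extension $L/\kappa$, with group $\Delta$, and an automorphism $\beta$ of $B:=L[[x]]/\m^n$, trivial on the graded ring, with $\beta(I'B)=IB$.

Let $U$ be the group of automorphisms of $B$ that are trivial on the graded ring and preserve $IB$. Filter it by the subgroups $\{\xi:(\xi-1)\m^i\subseteq\m^{i+j}\text{ for all }i\}$. This filtration is finite and $\Delta$-stable, and the logarithm identifies its successive quotients with $\Q$-vector spaces. Hence $H^1(\Delta,U)$ is trivial. Applied to the cocycle $\tau\mapsto\beta\tau\beta^{-1}\tau^{-1}$, this gives $\xi\in U$ such that $\xi^{-1}\beta$ commutes with $\Delta$. Taking invariants, we get $J^nS\simeq J^nR$. Proposition~\ref{P:strict} completes the proof in this case.

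\subsection*{An approximation lemma}
From now until the end of the section, $p>0$. The next lemma is in the spirit of the approximation theorem for Weierstrass systems \cite{DL}. Its proof approximates the ideal of a graph, much as in the algebraization arguments of \cite{CdJ}.

\begin{lemma}\label{L:approx}
Let $V_2\subseteq V_3\subseteq\cdots$ be complete discrete valuation rings of characteristic zero with uniformizer $p$ and residue fields $K_n$. Assume that $K_n\subseteq K_{n+1}^p[t]$ for all $n$, where $t$ is a finite tuple in $K_2$. Let $\widehat V$ be the completion of the union, and let $F,H$ be tuples in the maximal ideal of $V_2[[X]]$. If $H(y)\equiv0\bmod(F)$ has a solution $y\equiv X\bmod\m^2$ in $\widehat V[[X]]$, then it has such a solution in some $V_n[[X]]$.
\end{lemma}
\begin{proof}
For a finite tuple of variables $Z$, put $Q:=\bigcup_nV_n[[Z]]$. The transition maps are flat and unramified, so $Q$ is Noetherian \cite[$0_{\rm III}$ 10.3.1.3]{EGA}. It is Henselian, with completion $\widehat Q=\widehat V[[Z]]$. We claim that its formal fibers are geometrically regular.

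The ring $Q/pQ$ is generated over its subring of $p$-th powers by finitely many monomials in $t$ and $Z$. It is therefore excellent by Kunz's theorem \cite{Kunz}, which settles the primes containing $p$.

Let $\mathfrak p$ be a prime not containing $p$. For large $n$, it is generated by its contraction $\mathfrak p_n$ to $V_n[[Z]]$. The domain $B=V_n[[Z]]/\mathfrak p_n$ is finite over a power series subring $A=V_n[[Z']]$. Being of characteristic zero, it is \'etale over $A$ after inverting some nonzero $h\in A$. So $\widehat Q/\mathfrak p\widehat Q=B\otimes_A\widehat V[[Z']]$ is regular after inverting $h$. The formal fiber at $\mathfrak p$ is a localization of that ring and lies over a field of characteristic zero. This proves the claim.

Now put $B_n:=V_n[[X,Y]]/(F(X),H(Y))$. By the claim, (A2) applies to the direct limit of the $B_n$. Let $\widehat B$ be its completion and put $q:=Y-y$, so that $\widehat B/(q)=\widehat V[[X]]/(F)$. Let $M$ be a matrix whose columns generate the relations on $q$. By (A2), there are $q',M'$ over some $B_n$, as close as we like to $q,M$, with $q'M'=0$. By (A3) and flat unramified base change, $B_n/(q')$ has the same Hilbert function as $V_n[[X]]/(F)$.

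Since $q'\equiv Y-X\bmod\m^2$, the map $V_n[[X]]/(F)\to B_n/(q')$ is onto, hence bijective. The preimage of $Y$ lifts to the required solution.
\end{proof}

\subsection*{Descent}
Let $E\supseteq\kappa$ be a field with the same $p$-basis as $\kappa$, inside an algebraically closed field $\Omega$. By (C), we can view $V(E)$ as a subring of $W(\Omega)$, with the $t_j$ as Teichm\"uller representatives. These embeddings respect inclusions of fields, and $V(E)$ is stable under the Frobenius $\varphi$ of $W(\Omega)$. Each $a\in V(E)$ is uniquely a sum
\[
a=\sum_i\varphi^n(\lambda^n_ia)\,t^i,\qquad\lambda_i^na\in V(E),
\]
over the multi-indices $i$ with $0\le i_j<p^n$. We call the $\lambda_i^na$ the \emph{coordinates of level $n$} of $a$, and use the same notation in $E$. Put
\[
D_n(\Omega):=W(\Omega)[T_1,\dots,T_r]/(T_j^{p^n}-t_j^{p^n})_j,\qquad
\iota_n(a):=\sum_i\varphi^n(\lambda_i^na)\,T^i.
\]
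Then $\iota_n\colon V(E)\to D_n(\Omega)$ is the strict homomorphism sending $t$ to $T$. We apply it to power series coefficientwise.

Let $D$ be a $p$-adically complete ring without $p$-torsion. Put $X=(X_1,\dots,X_d)$ and $\n:=(p,X)D[[X]]$. For $n\ge2$, let $\K^n(D)$ be the set of pairs $\gamma=(y,U)$, consisting of a $d$-tuple and an $m\times m$ matrix over $D[[X]]$, that are congruent to $\mathbf1=(X,\mathrm{Id})$ modulo $\n^n$. This is a group, which acts on $D[[X]]^m$ by $\gamma F:=U\cdot F(y)$. Its law is
\[
\gamma\delta=\bigl(y_\delta(y_\gamma),\ U_\gamma\, U_\delta(y_\gamma)\bigr).
\]
So right multiplication by $\delta$ respects congruence modulo each $\n^j$, and $\gamma\delta\equiv\gamma\bmod\n^n$ if $\delta\in\K^n(D)$.

\begin{proposition}\label{P:descent}
Let $\kappa$ be infinite and F-finite, and let $F$ be an $m$-tuple in the maximal ideal of $V[[X]]$. There is $n\ge2$ with the following property. If $H\in V[[X]]^m$ satisfies $\iota_nH=\delta(\iota_nF)$ for some $\delta\in\K^n(D_n(k))$, then $H(y)\equiv0\bmod(F)$ for some $y\equiv X\bmod\m^2$ in $V[[X]]^d$.
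\end{proposition}
\begin{proof}
The idea is to undo a generic change of coordinates using only a bounded part of it, and then to transport the result from $F$ to $H$ by a field automorphism.

\emph{Step 1: a generic element.}
Let $E'$ be an infinite field with $p$-basis $t$. Call a finite tuple in an extension with the same $p$-basis \emph{generic over $E'$} if, for each $n$, its coordinates of level $n$ are algebraically independent over $E'$.

Generic tuples of any length $l$ exist in an ultrapower of $E'$. Indeed, the coordinates of level $n$ identify $(E')^l$ with an affine space over $E'$, and they are polynomials in those of level $n+1$. So the subsets of $(E')^l$ defined by the nonvanishing of a nonzero polynomial, at any level, have the finite intersection property. Take an ultrafilter containing them, and the class of the identity map.

Regard pairs $(y,U)$ as vectors of length $s=d+m^2$. Give a monomial $\mu=p^aX^\nu$ the degree $a+|\nu|$. Construct successive ultrapowers $\kappa=E_2\subseteq E_3\subseteq\cdots$, and vectors $z_\mu\in V(E_{j+1})^s$ for the monomials $\mu$ of degree $j\ge2$, so that for each $j$ the residues of all their entries form a generic tuple over $E_j$. Put $E:=\bigcup E_j$, let $\Omega$ be its algebraic closure, and set
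\[
\gamma:=\mathbf1+\sum_{\deg\mu\ge2}\mu z_\mu\in\K^2(V(E)).
\]
Let $\gamma_j$ be the partial sum over $\deg\mu<j$; it is defined over $V(E_j)$. By uniqueness of Cohen rings, $V(E_{j+1})/p^l$ is an ultrapower of $V(E_j)/p^l$. Hence $V/p^l\to V(E)/p^l$ is an elementary embedding for all $l$.

\emph{Step 2: the choice of $n$.}
Call a subring of $V(E)$ \emph{admissible} if it is closed, stable under $\varphi$, and contains every quotient of two of its elements that lies in $V(E)$. Such a ring is a complete discrete valuation ring with uniformizer $p$. Let $V_n$ be the smallest admissible subring that contains $V(E_n)$ and the level $n$ coordinates of all coefficients of $\gamma F$. Let $K_n$ be its residue field. Note that $\gamma F$ is defined over $V_n$.

The subring $V':=\bigoplus_{0\le i_j<p}\varphi(V_{n+1})t^i$ of $V_{n+1}$ is stable under $\varphi$. It is finite free over $\varphi(V_{n+1})$, and $V'/pV'$ is the field $K_{n+1}^p[t]$. So $V'$ is a complete discrete valuation ring with uniformizer $p$, and is admissible. It contains $V(E_n)$. It also contains the other generators of $V_n$, because
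\[
\lambda_i^na=\sum_{i'}\varphi(\lambda^{n+1}_{i+p^ni'}a)\,t^{i'}.
\]
Therefore $V_n\subseteq V'\subseteq V_{n+1}$ and $K_n\subseteq K_{n+1}^p[t]$. The union of the $V_n$ is dense in $V(E)$.

The first component of $\gamma^{-1}$ solves $(\gamma F)(y)\equiv0\bmod(F)$ over $V(E)$. By Lemma~\ref{L:approx}, there are $n$ and $y_0\equiv X\bmod\m^2$ such that
\begin{equation}\label{eq:section}
y_0\in V_n[[X]]^d,\qquad(\gamma F)(y_0)\equiv0\bmod (F)V_n[[X]].
\end{equation}
We show that this $n$ works. Write $\iota$ for $\iota_n$, and let $H,\delta$ be as in the statement.

\emph{Step 3: a field automorphism.}
Every vector $\xi$ over $D_n(\Omega)[[X]]$ congruent to $\iota\gamma_n$ modulo $\n^n$ is uniquely of the form
\[
\xi=\iota\gamma_n+\sum_{\deg\mu\ge n}\ \sum_i\mu\,[w_{\mu,i}]\,T^i,\qquad w_{\mu,i}\in\Omega^s,
\]
where brackets denote Teichm\"uller representatives. Call the entries of $w_{\mu,i}$ \emph{digits} of $\xi$, of degree $\deg\mu$.

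Let $\overline E_j\subseteq\Omega$ be the algebraic closure of $E_j$. For $j\geq n$, the digits of $\iota\gamma$ of degree less than $j$ lie in $\overline E_j$. Those of degree $j$ differ by elements of $\overline E_j$ from the $p^n$-th powers of the level $n$ coordinates of the residues of the $z_\mu$ with $\deg\mu=j$. By genericity, all the digits of $\iota\gamma$ are algebraically independent over $\overline E_n$.

The vector $(\iota\gamma)\delta$ is also congruent to $\iota\gamma_n$ modulo $\n^n$. Right multiplication by $\delta^{\pm1}$ is defined over $k\subseteq\overline E_n$ and respects congruences. So for each $j$, the digits of degree at most $j$ of $\iota\gamma$ and of $(\iota\gamma)\delta$ generate the same perfect field over $\overline E_n$. These two finite families have the same size, so the second is algebraically independent too.

Matching the digits thus defines an automorphism of the perfect field that they generate over $\overline E_n$. Extend it to an automorphism $\rho$ of $\Omega$. It acts on $W(\Omega)$, commuting with $\varphi$ and fixing $V(E_n)$, and on $D_n(\Omega)$, fixing $T$. By construction $\rho(\iota\gamma)=(\iota\gamma)\delta$.

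\emph{Step 4: conclusion.}
Since $\rho$ fixes $\iota F$, we have
\[
\rho(\iota(\gamma F))=(\iota\gamma)\,\delta\,(\iota F)=\iota(\gamma H).
\]
Comparing coefficients of the $T^i$, we see that $\rho$ sends the level $n$ coordinates of the coefficients of $\gamma F$ to those of $\gamma H$. In particular $\rho(\gamma F)=\gamma H$. Moreover, the admissible ring $V(E)\cap\rho^{-1}V(E)$ contains the generators of $V_n$, so $\rho(V_n)\subseteq V(E)$.

Applying $\rho$ to \eqref{eq:section} gives $(\gamma H)(\rho y_0)\equiv0\bmod(F)$ over $V(E)$. Thus $H(y)\equiv0\bmod(F)$ has the solution $y=y_\gamma(\rho y_0)\equiv X\bmod\m^2$ over $V(E)$. By the elementary embeddings of Step~1, it has such a solution over $V$ modulo each power of $\m$. Now apply (A1) in $V[[X]]/(F)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:forms} in positive characteristic}
Put $X:=(x,u)$, and let $n$ be given by Proposition~\ref{P:descent} for $F=\tilde f$. Since $(T_j-t_j)^{p^n}\in pD_n(k)$, there is $N_1\ge2$ with $(p,X,T-t)^{N_1}\subseteq\n^n$ in $D_n(k)[[X]]$. Let $I^*$ and $I'^*$ be the ideals of $W(k)[[X]]$ generated by the Taylor series of the elements of $I$ and $I'$. By Artin--Rees, choose $N_2\ge N_1$ with $I^*\cap\m^{N_2}\subseteq\m^{N_1}I^*$. Let $N$ be given by Lemma~\ref{L:near}, applied over $k$ to $I^*$ and $N_2$.

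For $S=P/I'$ as above, we get a $W(k)$-linear automorphism $\alpha$ with $\alpha(I'^*)=I^*$ and $\alpha X\equiv X\bmod\m^{N_2}$. Choose a tuple $g$ in $I'$ with $g\equiv f\bmod\m^N$. The entries of $\alpha\tilde g-\tilde f$ lie in $I^*\cap\m^{N_2}$. Hence $\alpha\tilde g=U\tilde f$ with $U\equiv\mathrm{Id}\bmod\m^{N_1}$. It follows that $\tilde g$ generates $I'^*$, so $I'=(g)$ by faithful flatness. It also follows that $\tilde g=\delta_0\tilde f$ for some $\delta_0=(y_1,U_1)\in\K^{N_1}(W(k))$.

Put $w:=(0,T-t)$. For $h\in P$ we have $\iota_n\tilde h=\tilde h(X+w)$, since both sides define strict homomorphisms that fix $x$ and send $t$ to $T+u$. Therefore $\iota_n\tilde g=\delta(\iota_n\tilde f)$, where
\[
\delta:=\bigl(y_1(X+w)-w,\ U_1(X+w)\bigr).
\]
By the choice of $N_1$, this lies in $\K^n(D_n(k))$. Proposition~\ref{P:descent} gives $y\equiv X\bmod\m^2$ over $V$ with $\tilde g(y)\equiv0\bmod(\tilde f)$.

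Set $u=0$. Since $\tilde f(x,0)=f$, we obtain a zero of $\tilde g$ in $R$, and by \eqref{eq:taylor} a strict surjection $S\to R$. As $S^*\simeq R^*$, the Hilbert functions agree, so $S\simeq R$.\qed

\section{Coding sequences}

We now show that the conditions in Theorem~\ref{T:main} are necessary, using cross-ratios as in Whitney's classical example. Let $\kappa$ be any field and $A:=\kappa[[z]]$. For a finite tuple $g=(g_1,\dots,g_s)$ in $A$, consider the linear forms
\begin{gather*}
\ell_1=X,\qquad\ell_2=Y,\qquad\ell_3=X-Y,\qquad\ell_4=X-zY,\\
\ell_{4+i}=X-z^{i+1}(1+zg_i)Y\qquad(1\le i\le s),
\end{gather*}
and put $R(g):=A[[X,Y]]/(\prod_j\ell_j^{\,j})$.

\begin{lemma}\label{L:gadget}
We have $R(g)\cong R(g')$ if and only if $\alpha g=g'$ for some automorphism $\alpha$ of $A$ fixing $z$. If such an automorphism satisfies only $\alpha g\equiv g'\bmod z^n$, then $J^nR(g)\cong J^nR(g')$.
\end{lemma}
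\begin{proof}
Only necessity needs an argument. The minimal primes of $R(g)$ are the $(\ell_j)$, and the localization at $(\ell_j)$ has length $j$. So an isomorphism carries $(\ell_j)$ to $(\ell_j')$ for each $j$, and preserves $\mathfrak p=(X,Y)$. It induces an automorphism $\alpha$ of $A=R(g)/\mathfrak p$ and an $\alpha$-semilinear automorphism of $\mathfrak p/\mathfrak p^2=AX\oplus AY$ that maps $A\ell_j$ to $A\ell'_j$. The conditions for $j\le3$ force it to multiply $X$ and $Y$ by the same unit. The remaining conditions then give $\alpha z=z$ and $\alpha g=g'$.
\end{proof}

If $p>0$, a single element of $A$ can carry an infinite sequence $h=(h_i)$ of elements of $A$. Put
\[
\langle h\rangle:=\sum_{i\ge0}z^{p^i}h_i^{\,p^{i+1}}.
\]
The $i$-th summand involves only exponents congruent to $p^i$ modulo $p^{i+1}$, so $\langle h\rangle$ determines $h$. Hence $R(\langle h\rangle)\cong R(\langle h'\rangle)$ if and only if some automorphism of $A$ fixing $z$ sends each $h_i$ to $h_i'$.

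\begin{proposition}\label{P:code}
There are germs $R_b$ over $\kappa$, for $b\in\Sigma(\kappa)$, such that $R_b\cong R_{b'}$ if and only if $b'\in Gb$. If $b'$ lies in the closure of $Gb$, then $R_b$ and $R_{b'}$ have isomorphic jets. For countable $\kappa$, their presentations are Borel functions of $b$.
\end{proposition}
\begin{proof}
If $p>0$, put $R_b:=R(\langle b\rangle)$. If $p=0$, let $t(b)$ list the finitely many terms of $b$ that are transcendental over the field generated by their predecessors, and put $R_b:=R(t(b),\sum b_iz^i)$. Letting $G$ act on coefficients proves everything except the `only if' part.

For that, take $\alpha$ as in Lemma~\ref{L:gadget}, and let $\sigma$ be the automorphism it induces on $\kappa$. If $p>0$, then $\alpha b_i=b_i'$, so $\sigma b=b'$. If $p=0$, then $\alpha$ and $\sigma$ agree on $\Q(t(b))$, hence on every $b_i$ by Hensel's lemma. So $\sum\sigma(b_i)z^i=\sum b_i'z^i$.
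\end{proof}

We will use the following consequence of the zero--one law.

\smallskip\noindent\textbf{(Z)} \emph{An equivalence relation on $\F_p^\N$ is not smooth if its classes are countable and any two sequences that differ in finitely many places are equivalent.}\smallskip

Indeed, an invariant Borel function is constant almost everywhere.

The next obstruction comes from lifting an infinite $p$-basis. Related lifting problems for coefficient fields were studied by van der Put \cite{vdP}.

\begin{proposition}\label{P:imperfect}
If $\kappa$ is countable and not F-finite, then the classification of germs over $\kappa$ is not smooth. In particular, jets do not classify over $\kappa$.
\end{proposition}
\begin{proof}
Let $s,t_0,t_1,\dots$ be distinct members of a $p$-basis of $\kappa$. For $\epsilon\in\F_p^\N$, put
\[
h_i^\epsilon:=t_{i+1}^p-z^{p-1}t_i+\epsilon_isz^p,\qquad R^\epsilon:=R(\langle s,h_0^\epsilon,h_1^\epsilon,\dots\rangle).
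\]
Suppose that $\alpha$ fixes $z$ and $s$ and sends $h_i^\epsilon$ to $h_i^{\epsilon'}$. Put $\eta:=\epsilon-\epsilon'$ and $d_i:=\alpha t_i-t_i$. Then $z^{p-1}d_i=d_{i+1}^p+\eta_isz^p$. This forces $d_{i+1}\in zA$, and then $d_i\in zA$. The constant terms $v_i\in\kappa$ of $d_i/z$ satisfy
\begin{equation}\label{eq:lim1}
v_i=v_{i+1}^p+\eta_is\qquad(i\ge0).
\end{equation}
Conversely, given a solution of \eqref{eq:lim1} in $\kappa$, (C) provides such an $\alpha$ with $\alpha t_i=t_i+zv_i$. So $R^\epsilon\cong R^{\epsilon'}$ if and only if \eqref{eq:lim1} is solvable.

It is solvable when $\eta$ has finite support. On the other hand, the pairs $(v,\eta)$ satisfying \eqref{eq:lim1} form a group on which $v_0$ is injective. Indeed, since $s\notin\kappa^p$, the equality $v_i=0$ implies $\eta_i=0$ and $v_{i+1}=0$. So only countably many $\eta$ occur, and (Z) applies.
\end{proof}

\section{Classification}

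\subsection*{Proof of Theorem~\ref{T:acf}}
Let $\kappa$ be algebraically closed. Then $R^*=R$, so by Proposition~\ref{P:moduli}, $R\cong S$ if and only if $\cc(S)\in G\cc(R)$. Let $M(R)$ be the field generated by $\cc(R)$. Define the \emph{defect} of $R$ as the transcendence degree of $\kappa$ over $M(R)$. It is an isomorphism invariant.

Suppose $R$ and $S$ have isomorphic jets. Then the finite initial segments of $\cc(R)$ and $\cc(S)$ are conjugate, so $\cc(R)\mapsto\cc(S)$ defines an isomorphism $M(R)\to M(S)$. By Steinitz's theorem, it extends to $\kappa$ exactly when the defects agree. So the jets and the defect are complete invariants.

The defects agree automatically if $M(R)$ has finite transcendence degree, and also if $\kappa$ is uncountable. This covers every case except $p>0$ and transcendence degree $\aleph_0$. In that case, let $b$ enumerate a transcendence basis and let $b'$ be $b$ without its first term. Then $b'$ is in the closure of $Gb$ but not in $Gb$. By Proposition~\ref{P:code}, jets do not classify.

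If $\kappa$ is countable, the defect is a Borel function of the presentation, so the classification is smooth. If $\kappa$ is uncountable, the jet metric is a metric on isomorphism classes, because jets classify. It is complete: a Cauchy sequence gives Artinian germs $A_n$ with $J^nA_{n+1}\cong A_n$, and their inverse limit is a germ with these jets. Finally, the Artinian germs are dense. They fall into countably many classes, since each is given by a finite tuple in $\kappa$, and finite tuples fall into countably many $G$-orbits.\qed

\subsection*{Proof of Theorem~\ref{T:main}}
Necessity in both parts follows from Propositions~\ref{P:code} and~\ref{P:imperfect}. Note that the closure of an orbit in $\Sigma(\kappa)$ stays in $\Sigma(\kappa)$.

For sufficiency, suppose first that $\kappa$ is finite. If $R$ and $S$ have isomorphic jets, then a single $\sigma\in G$ satisfies $\sigma J^nR\simeq J^nS$ for infinitely many $n$. So jets classify, by Proposition~\ref{P:strict}.

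Now let $\kappa$ be infinite and F-finite. The group $G$ is Polish for pointwise convergence. The strict class of an Artinian germ is fixed by the pointwise stabilizer of a finite tuple in $\kappa$. For $p=0$, take the coefficients of a polynomial presentation. For $p>0$, take the $p$-basis and suitable $p$-power powers of the finitely many relevant Witt components of these coefficients.

\emph{Part (2).} Assume that the orbits are closed and that $\sigma_nJ^nR\simeq J^nS$ for all $n$. Then $\sigma_n\cc(R)\to\cc(S)$. After replacing $R$ by a conjugate, we may therefore assume $\cc(R)=\cc(S)=:b$.

The orbit $Gb$ is closed, hence Polish, so the map $G\to Gb$ is open by Effros's theorem \cite{Eff}. Thus there are $\tau_n\to1$ with $\tau_nb=\sigma_nb$. Let $N$ be given by Theorem~\ref{T:forms} for $S$. For large $n\ge N$, the element $\tau_n$ fixes the strict class of $J^NS$. Then $\tau_n^{-1}\sigma_nR$ has the same moduli and the same strict $N$-th jet as $S$, so it is strictly isomorphic to $S$.

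\emph{Part (1).} Let $h\colon\Sigma(\kappa)\to\mathbb R$ be a Borel function whose fibers are the orbits. For a finite tuple $a$ and $b\in\Sigma(\kappa)$, let $ab\in\Sigma(\kappa)$ be their concatenation. The set of all pairs $(h(b),h(ab))$ is analytic. Its vertical sections are countable, since $h(a\,\sigma b)=h((\sigma^{-1}a)\,b)$. By theorems of Lusin and Novikov \cite[18.10 and 35.13]{Kec}, it is covered by the graphs of countably many Borel functions $\theta_j$.

In each $G$-orbit of strict classes of Artinian germs, choose a class $A_0$ and a finite tuple $a_0$ whose stabilizer fixes $A_0$. Call $\sigma a_0$ a \emph{label} of $\sigma A_0$. Two classes in one orbit that share a label are equal. To a germ $R$ with moduli $b$, attach the following data:
\begin{itemize}
\item the real number $h(b)$;
\item the isomorphism types of the jets $J^nR$;
\item the set of pairs $(n,j)$ such that $h(ab)=\theta_j(h(b))$ for some label $a$ of $J^nR$.
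\end{itemize}
These data are Borel in the presentation and invariant under isomorphism.

Suppose $R$ and $S$ have the same data. After conjugating, they have the same moduli $b$. Let $N$ be given by Theorem~\ref{T:forms} for $S$, and let $a$ be a label of $J^NR$. Then $h(ab)=\theta_j(h(b))$ for some $j$, so $h(ab)=h(a'b)$ for some label $a'$ of $J^NS$. The tuples $a$ and $a'$ have the same length, so some $\sigma\in G$ fixes $b$ and sends $a$ to $a'$. Then $\sigma J^NR\simeq J^NS$, and Theorem~\ref{T:forms} gives $\sigma R\simeq S$. The data are therefore complete invariants.\qed

\section{Variants and examples}

\subsection*{Fields of arbitrary size}
The following condition does not require countability.

\begin{proposition}\label{P:chain}
Let $\kappa$ be F-finite. Assume that each $b\in\Sigma(\kappa)$ has the same stabilizer in $G$ as one of its finite initial segments. Then jets classify over $\kappa$.
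\end{proposition}
\begin{proof}
Finite fields were treated above, so let $\kappa$ be infinite. Suppose $\sigma_nJ^nR\simeq J^nS$ for all $n$, and put $b:=\cc(S)$. Then $\sigma_n^{-1}b\to\cc(R)$. For all large $n$ and $n'$, the element $\sigma_{n'}\sigma_n^{-1}$ fixes the initial segment in question, and hence fixes $b$. So $\sigma_n^{-1}b$ is eventually constant, equal to $\cc(R)$. Theorem~\ref{T:forms} gives $\sigma_nR\simeq S$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:fg}]
All these fields are F-finite. In a finitely generated field, every subfield is finitely generated. In a purely transcendental extension of $\Q$, so is every subfield of finite transcendence degree. An automorphism of a real closed field preserves the order, so if it fixes a subfield, then it fixes every element algebraic over that subfield. In each case Proposition~\ref{P:chain} applies.
\end{proof}

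\subsection*{Infinitely many variables}
Rational function fields in countably infinitely many variables display all the behavior in Theorem~\ref{T:main}. Over $\Q(s,t_0,t_1,\dots)$ and over its algebraic closure, jets classify. Over $\F_p(s,t_0,t_1,\dots)$ the classification is not smooth, by Proposition~\ref{P:imperfect}. Over its algebraic closure, the classification is smooth but jets do not classify, by Theorem~\ref{T:acf}.

Finally, let $\kappa$ be the perfect closure of $\F_p(s,t_0,t_1,\dots)$. This field is F-finite, but the second condition in Theorem~\ref{T:main}(1) fails. To see this, put $\wp(v):=v^p-v$. For $\epsilon\in\F_p^\N$, let $b^\epsilon$ be the sequence consisting of $s$ followed by the elements $t_i-\wp(t_{i+1})+\epsilon_is$.

If $\sigma b^\epsilon=b^{\epsilon'}$, then $v_i:=\sigma t_i-t_i$ and $\eta:=\epsilon'-\epsilon$ satisfy $v_i=\wp(v_{i+1})+\eta_is$. No nonzero element of $\F_p+\F_ps$ lies in $\wp(\kappa)$. So $v_0$ is injective on the group of solutions $(v,\eta)$, and only countably many $\eta$ occur. If $\eta$ has finite support, there is a solution in $\F_p[s]$, and $t_i\mapsto t_i+v_i$ defines an automorphism sending $b^\epsilon$ to $b^{\epsilon'}$. By (Z), the orbit relation is not smooth. Hence neither is the classification of germs over $\kappa$.

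\end{document}
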